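\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dWp}{d_{\mathrm{W},p}}

\title{A Short Proof of the Optimal Bounds in Normal Approximation\\ for Many Interacting Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, by a discrete maximum principle, that the $N$ points of the ground state of the many-interacting-worlds harmonic oscillator interlace the $N$-quantiles of the standard normal distribution. This gives a short elementary proof, with better constants, of the optimal Kolmogorov and Wasserstein bounds of Chen and Th\`anh [\emph{Ann. Appl. Probab.} (2023)].

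\medskip\noindent
\emph{MSC:} 60F05, 81Q65.\\
\emph{Keywords:} normal approximation, many interacting worlds, maximum principle, quantiles.
\end{abstract}

\section{Introduction}

Hall, Deckert and Wiseman \cite{HDW} model a quantum particle by finitely many classical ``worlds'' that repel one another. For the harmonic oscillator with $N$ worlds, they found that the locations $x_1>\dots>x_N$ of least energy satisfy
\begin{equation}\label{rec}
x_{n+1}=x_n-\frac{1}{x_1+\dots+x_n}\quad(1\le n\le N-1),\qquad x_1+\dots+x_N=0.
\end{equation}
Agreement with quantum mechanics requires the empirical distribution $\PN=N^{-1}\sum_{n=1}^N\delta_{x_n}$ to approach the standard normal distribution $\gamma$. We measure the error in the Kolmogorov and Wasserstein distances,
\[
\dK(\PN,\gamma)=\sup_{z\in\mathbb R}\bigl|\PN((-\infty,z])-\gamma((-\infty,z])\bigr|,
\qquad
\dW(\PN,\gamma)=\sup_{\operatorname{Lip}(h)\le1}\Bigl|\int h\,d\PN-\int h\,d\gamma\Bigr|.
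\]

McKeague and Levin \cite{ML} showed that \eqref{rec} has exactly one decreasing solution and that $\PN$ converges to $\gamma$. They conjectured the rate $\sqrt{\log N}/N$ for $\dW$. Chen and Th\`anh \cite{CT} confirmed this and also found the Kolmogorov rate. Their theorem states that, for an absolute constant $C$,
\begin{equation}\label{CT}
\frac1{2N}\le\dK(\PN,\gamma)\le\frac{55}{N},
\qquad
\frac{\sqrt{\log(N/2)}}{2N}-\frac CN\le\dW(\PN,\gamma)\le\frac{16\sqrt{\log N}}{N}.
\end{equation}
Their proof uses Stein's method and a zero-bias coupling. Its long parts are the upper bound on $\dK$ and the lower bound on $\dW$. These need two-sided estimates of the locations and of their partial sums, together with non-uniform bounds on solutions of the Stein equation. McKeague and Swan \cite{MS} and Loomis and Sethuraman \cite{LS} later obtained the upper rate for $\dW$ by other forms of Stein's method, in work on higher dimensions and excited states. We know of no other proof of the upper bound on $\dK$.

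In this paper, we prove \eqref{CT} by showing that if the line is cut into $N$ intervals of normal probability $1/N$, then $x_n$ lies in the $n$th interval from the right. The reason is that the partial sums of the $x_n$ solve the central difference scheme for the equation $T''=-1/T$, while the integral of the normal quantile function solves the equation itself. A maximum principle compares the two solutions, and one summation by parts turns this comparison into interlacing. Apart from calculus, we use only the classical formula for the Wasserstein distance in terms of quantiles.

Several ingredients are borrowed. The equation $T''=-1/T$ is the well-known identity for the Gaussian isoperimetric function (see Bobkov \cite{Bobkov}), and comparison at a maximum is a standard device for difference schemes. Equal-mass spacing of the worlds is the heuristic behind the model in \cite{HDW}. The interval-by-interval treatment of $\dW$ follows Xu and Berger \cite{XB} and Bencheikh and Jourdain \cite{BJ}. In particular, it is known \cite[Example 5.18]{XB} that no uniform distribution on $N$ points approximates $\gamma$ in $\dW$ to a better order than $\sqrt{\log N}/N$; we prove an explicit form of this. Our contribution is the interlacing and its proof.

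\begin{rem}\label{rem:p}
Chen and Th\`anh \cite[Remark 1.1]{CT} ask for optimal bounds on the Wasserstein distance $\dWp$ of order $p>1$. Interlacing supplies these too: there are positive constants $c_p$ and $C_p$, depending only on $p$, such that
\begin{equation}\label{Wp}
\frac{c_p}{N^{1/p}\sqrt{\log N}}\le\dWp(\PN,\gamma)\le\frac{C_p}{N^{1/p}\sqrt{\log N}}.
\end{equation}
This is not needed for \eqref{CT}, and is proved at the end of the Appendix.
\end{rem}

In what follows, $N\ge2$, and $\varphi$ and $\Phi$ are the density and the distribution function of $\gamma$. We let $(x_1,\dots,x_N)$ be any decreasing solution of \eqref{rec}, and put $S_0=0$ and $S_n=x_1+\dots+x_n$. An increasing solution becomes a decreasing one on changing all signs, which alters none of the distances.

Section 2 sets up the two equations and states the theorem. The Kolmogorov bounds are proved in Section 3 and the Wasserstein bounds in Section 4. Two calculus lemmas about the normal distribution are checked in the Appendix.

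\section{Main results}

By \eqref{rec}, $S_n=1/(x_n-x_{n+1})>0$ for $1\le n\le N-1$. Since $x_n=S_n-S_{n-1}$, we can write \eqref{rec} as
\begin{equation}\label{discrete}
2S_n-S_{n-1}-S_{n+1}=\frac1{S_n}\quad(1\le n\le N-1),\qquad S_0=S_N=0.
\end{equation}
This system is unchanged when $S_n$ is replaced by $S_{N-n}$. Hence, as noted also in \cite{LS}, the \emph{reflected sequence} $(-x_N,\dots,-x_1)$ is again a decreasing solution of \eqref{rec}.

The continuous counterparts of $x_n$ and $S_n$ are
\[
q(t)=\Phi^{-1}(1-t/N)\quad\text{and}\quad T(t)=N\varphi(q(t)),\qquad 0\le t\le N,
\]
where $q(0)=\infty$, $q(N)=-\infty$ and $T(0)=T(N)=0$. The function $q$ is decreasing and satisfies $q(N-t)=-q(t)$. The function $T$ is continuous on $[0,N]$ and positive on $(0,N)$, where the chain rule gives
\begin{equation}\label{ode}
q'=-\frac1T,\qquad T'=q.
\end{equation}
Thus $T(t)=\int_0^tq(s)\,ds$ and $T''=-1/T$. In particular, $T$ is concave. This has the following consequences, verified in the Appendix.

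\begin{lem}\label{lem:T}
On $(0,N)$, the function $t/T(t)$ is nondecreasing and the function $1/T(t)$ is convex. Moreover,
\begin{equation}\label{super}
2T(t)-T(t-h)-T(t+h)\ge\frac{h^2}{T(t)}\qquad\text{for }0<h\le\min\{t,N-t\}.
\end{equation}
\end{lem}

We can now state the theorem. Each of its four bounds implies the corresponding bound in \eqref{CT}.

\begin{thm}\label{main}
For every $N\ge2$, the empirical distribution $\PN$ of a monotonic solution of \eqref{rec} satisfies
\begin{equation}\label{K}
\frac1{2N}\le\dK(\PN,\gamma)\le\frac1N
\end{equation}
and
\begin{equation}\label{W}
\frac{\sqrt{\log(N/2)}}{2N}\le\dW(\PN,\gamma)\le\frac{4\sqrt{2\log N}}{N}.
\end{equation}
\end{thm}

\section{Bounds on the Kolmogorov distance}

The next lemma contains everything we need from the recursion.

\begin{lem}\label{lem:key}
For $1\le n\le N$, we have
\begin{equation}\label{compare}
S_n\le T(n)
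\end{equation}
and
\begin{equation}\label{interlace}
q(n)\le x_n\le q(n-1).
\end{equation}
\end{lem}

\begin{proof}
Choose $k\in\{0,\dots,N\}$ to maximize $S_k-T(k)$. If $k=0$ or $k=N$, the maximum is $0$. Otherwise, \eqref{discrete}, the choice of $k$, and \eqref{super} with $h=1$ give in turn
\[
\frac1{S_k}=2S_k-S_{k-1}-S_{k+1}\ge2T(k)-T(k-1)-T(k+1)\ge\frac1{T(k)},
\]
so that $S_k\le T(k)$. In both cases the maximum is at most $0$, which proves \eqref{compare}.

Now let $1\le n\le N-1$. Summing by parts, and then using \eqref{rec}, \eqref{compare} and the monotonicity of $t/T(t)$, we get
\[
S_n-nx_{n+1}=\sum_{j=1}^nj(x_j-x_{j+1})=\sum_{j=1}^n\frac j{S_j}
\ge\sum_{j=1}^n\frac j{T(j)}\ge\int_0^n\frac{t\,dt}{T(t)}=T(n)-nq(n).
\]
The last equality holds because $T(t)-tq(t)$ has derivative $t/T(t)$ by \eqref{ode}, and tends to $0$ as $t\downarrow0$, since $0\le tq(t)\le T(t)$ for $t\le N/2$. Rearranging and using \eqref{compare} once more,
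\[
n\bigl(q(n)-x_{n+1}\bigr)\ge T(n)-S_n\ge0.
\]
As $q(0)=\infty$, this proves the upper bound in \eqref{interlace} for all $n$. Applied to the $(N+1-n)$th term of the reflected sequence, that bound reads $-x_n\le q(N-n)=-q(n)$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{K}]
By \eqref{interlace},
\[
\frac{n-1}N\le1-\Phi(x_n)\le\frac nN\qquad(1\le n\le N).
\]
This also holds for $n=0$ and $n=N+1$ if we put $x_0=\infty$ and $x_{N+1}=-\infty$. Given $z\in\mathbb R$, take $n\in\{0,\dots,N\}$ with $x_{n+1}\le z<x_n$. Then $\PN((z,\infty))=n/N$, while
\[
\frac{n-1}N\le1-\Phi(x_n)\le1-\Phi(z)\le1-\Phi(x_{n+1})\le\frac{n+1}N.
\]
So the two distribution functions differ at $z$ by at most $1/N$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{K}]
We argue as in \cite{CT}. The distribution function of $\PN$ jumps by $1/N$ at $x_1$, where $\Phi$ is continuous. Hence its value or its left limit there differs from $\Phi(x_1)$ by at least $1/(2N)$.
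\end{proof}

\section{Bounds on the Wasserstein distance}

For $p\ge1$, the Wasserstein distance of order $p$ between two distributions on $\mathbb R$ with finite $p$th moments is the $L^p(0,1)$ distance between their quantile functions; for $p=1$ this distance is $\dW$ (see \cite[Section 2]{BL}). In our notation,
\begin{equation}\label{cells}
N\dW(\PN,\gamma)=\sum_{n=1}^NA_n,\qquad A_n=\int_{n-1}^n|x_n-q(t)|\,dt.
\end{equation}
We also need two routine normal estimates, whose proofs are in the Appendix.

\begin{lem}\label{lem:tail}
We have $T(1)\le\sqrt{2\log N}$, and $q(t)\ge\sqrt{\log(N/(4t))}$ for $0<t\le N/4$.
\end{lem}

\begin{proof}[Proof of the upper bound in \eqref{W}]
For $2\le n\le N-1$, \eqref{interlace} gives $A_n\le q(n-1)-q(n)$. These terms therefore add up to at most $q(1)-q(N-1)=2q(1)$. By Lemma \ref{lem:key}, $q(1)\le x_1=S_1\le T(1)$, so
\[
A_1\le\bigl(x_1-q(1)\bigr)+\int_0^1\bigl(q(t)-q(1)\bigr)\,dt\le2\bigl(T(1)-q(1)\bigr).
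\]
By reflection, $A_N$ obeys the same bound. Since $q(1)\ge0$, Lemma \ref{lem:tail} yields
\[
N\dW(\PN,\gamma)\le4T(1)-2q(1)\le4\sqrt{2\log N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{W}]
This part holds for arbitrary $x_1\ge\dots\ge x_N$. Put $t_n=n-1/2$. Splitting the integral $A_n$ at $t_n$ makes $x_n$ cancel, and \eqref{super} with $h=1/2$ gives
\begin{equation}\label{An}
\begin{split}
A_n&\ge\int_{n-1}^{t_n}\bigl(q(t)-x_n\bigr)\,dt+\int_{t_n}^n\bigl(x_n-q(t)\bigr)\,dt\\
&=2T(t_n)-T(n-1)-T(n)\ge\frac1{4T(t_n)}.
\end{split}
\end{equation}
The trapezoidal rule overestimates the integral of the convex function $1/T$. Hence, by \eqref{ode},
\[
\sum_{n=1}^N\frac1{T(t_n)}\ge\sum_{n=1}^{N-1}\frac12\Bigl(\frac1{T(t_n)}+\frac1{T(t_{n+1})}\Bigr)
\ge\int_{1/2}^{N-1/2}\frac{dt}{T(t)}=2q(1/2).
\]
With \eqref{cells}, \eqref{An} and Lemma \ref{lem:tail}, this gives
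\[
N\dW(\PN,\gamma)\ge\frac{q(1/2)}2\ge\frac{\sqrt{\log(N/2)}}2.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

The first two proofs below complete the proof of Theorem \ref{main}. The third concerns only Remark \ref{rem:p}.

\begin{proof}[Proof of Lemma \ref{lem:T}]
As $T$ is concave and $T(0)=0$, the positive ratio $T(t)/t$ is nonincreasing. The function $1/T$ is convex because it is the reciprocal of a positive concave function. By \eqref{ode} and Jensen's inequality,
\[
q(t-s)-q(t+s)=\int_{t-s}^{t+s}\frac{du}{T(u)}\ge\frac{2s}{T(t)},\qquad0<s<h.
\]
Integrating over $s\in(0,h)$ gives \eqref{super}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $\lambda=T(1)=\int_0^1q(t)\,dt$. By Jensen's inequality,
\[
e^{\lambda^2}\le\int_0^1e^{\lambda q(t)}\,dt\le\int_0^Ne^{\lambda q(t)}\,dt=N\int_{\mathbb R}e^{\lambda z}\varphi(z)\,dz=Ne^{\lambda^2/2},
\]
so $\lambda^2\le2\log N$. Next, let $0<t\le N/4$ and $a=q(t)>0$. Since $(a+s)^2/2\le a^2+s^2$,
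\[
\frac tN=\int_0^\infty\varphi(a+s)\,ds\ge\frac{e^{-a^2}}{\sqrt{2\pi}}\int_0^\infty e^{-s^2}\,ds=\frac{e^{-a^2}}{\sqrt8}\ge\frac{e^{-a^2}}4,
\]
so $a^2\ge\log(N/(4t))$.
\end{proof}

\begin{proof}[Proof of \eqref{Wp}]
The quantile formula reads
\[
N\dWp(\PN,\gamma)^p=\sum_{n=1}^N\int_{n-1}^n|x_n-q(t)|^p\,dt.
\]
The first term is at least $A_1^p$ by Jensen's inequality. By \eqref{An} and Lemma \ref{lem:tail}, $1/A_1\le4T(1/2)\le4T(1)\le4\sqrt{2\log N}$. This proves the lower bound.

For the upper bound we may assume $N\ge256$, by enlarging $C_p$. Then $a=q(\sqrt N)\ge\frac12\sqrt{\log N}$ by Lemma \ref{lem:tail}. We have $T(t)\ge at$ for $t\le\sqrt N$ because $q$ decreases, and $T(t)/t\ge T(N/2)/(N/2)\ge1/2$ for $t\le N/2$ by Lemma \ref{lem:T}.

For $0<t\le1$, it follows from \eqref{ode} that $0\le q(t)-q(1)\le a^{-1}\log(1/t)$. Integrating this and using Lemma \ref{lem:key} gives $0\le x_1-q(1)\le T(1)-q(1)\le a^{-1}$. For $1\le k\le(N-1)/2$, concavity and symmetry give $T\ge T(k)$ on $[k,k+1]$. On that interval, \eqref{interlace} therefore yields $|x_{k+1}-q(t)|\le q(k)-q(k+1)\le1/T(k)$. Reflection covers the remaining intervals, and so
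\[
\frac N2\,\dWp(\PN,\gamma)^p\le\frac1{a^p}\int_0^1\bigl(1+\log(1/t)\bigr)^p\,dt+\sum_{1\le k\le\sqrt N}\frac1{(ak)^p}+\sum_{k>\sqrt N}\frac{2^p}{k^p}.
\]
Since $p>1$, the first two terms are $O(a^{-p})$ and the last is $O(N^{-(p-1)/2})$, with constants depending only on $p$. All three are thus $O((\log N)^{-p/2})$, as required.
\end{proof}

\end{document}
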